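# Two shortcuts suffice: a short proof that phase-based matching algorithms are adaptive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegerfeld and Kratsch proved that every matching algorithm in the Hopcroft–Karp framework needs only $O(\sqrt k)$ phases on graphs that are $k$ vertex deletions away from any of several graph classes. We give a short, self-contained proof for all their classes. It replaces their path-rewriting procedures by two observations about an inclusion-minimal augmenting path. It also gives better bounds. For example, if the components left after the deletions have independence number at most $s$, the bound drops from $O(s^2\sqrt k)$ to $O(s+\sqrt{sk})$, which is tight for $k\ge1$.

## 1. Known results and what is new

Graphs are finite and simple, and "disjoint" means vertex-disjoint. Given a matching $M$, a path is *alternating* if its edges are alternately in and out of $M$. It is *augmenting* if, in addition, it joins two exposed (uncovered) vertices.

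A *phase algorithm* starts with $M=\emptyset$. In each phase it augments $M$ along an arbitrary maximal family of disjoint shortest augmenting paths. It stops when $M$ is maximum. Hopcroft and Karp [2] showed that $O(\sqrt n)$ phases suffice. A phase can be implemented in $O(m)$ time [3, 4], so each phase bound below gives a running time when multiplied by $m$.

Hegerfeld and Kratsch [1] showed that every phase algorithm automatically benefits from structure in its input. We know of no later improvement of their bounds or simplification of their proof. Dani, Hayes and Pettie [6] recently proved a result of the same kind for regular and nearly regular graphs. Recent preprints announce faster randomized algorithms for general graphs [7, 8], but their running times imply neither phase bounds nor linear time on the classes considered here.

### The graph classes

- A graph is *$\ell$-replaceable* [1] if, for every matching, every alternating path $Q$ has a replacement with at most $\ell$ edges. A *replacement* is an alternating path on a subset of $V(Q)$ with the same ends, whose edge at each end is matched exactly when that of $Q$ is.
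- The graph with no vertices has *tree-depth* $0$. A graph has tree-depth at most $d$ if deleting a suitable vertex from each component leaves tree-depth at most $d-1$.
- Vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. The *neighborhood diversity* is the number of twin classes.
- The nodes of the *modular decomposition tree* of $H$ are vertex sets. The root is $V(H)$, the leaves are singletons, and the children of a node partition it. Between two children, either all edges are present or none is. An inner node is *parallel* if no two children are joined, *series* if every two are, and *prime* otherwise. The *modular-width* is the largest number of children of a prime node, but at least $2$. The *modular-depth* is the height of the tree.

**Theorem 1.** *Let $S$ be a set of at most $k$ vertices of a graph $G$. Suppose that $G-S$, or each of its components, satisfies the condition in a fixed row of the table. Then every phase algorithm on $G$ stops after at most*
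$$L+2\sqrt{kL}$$
*phases.*

| | Condition | $L$ | Phase bound in [1] |
|---|---|---|---|
| (a) | $\ell$-replaceable | $\ell+1$ | $O(\ell\sqrt k)$ |
| (b) | tree-depth $\le d$, where $d\ge 1$ | $2^{d-1}$ | $O(\sqrt k)$ for fixed $d$ |
| (c) | neighborhood diversity $\le s$ | $s+1$ | $O(s\sqrt k)$ |
| (d) | independence number $\le s$ | $4s+2$ | $O(s^2\sqrt k)$ |
| (e) | modular-width $\le w$ and modular-depth $\le d$ | $(w+1)^d$ | $O((21w)^d\sqrt k)$ |

In the last column, $k$ stands for $\max(k,1)$.

The other upper bounds of [1] are special cases:

- Row (b) covers vertex cover number $k$ (take $d=1$) and distance $k$ to star forests ($d=2$).
- Row (d) covers cluster graphs ($s=1$) and disjoint unions of *$s$-plexes*, for which [1] proves $O(s\sqrt k)$. An $s$-plex $H$ has minimum degree at least $|V(H)|-s$, hence independence number at most $s$.
- Row (d) with $k=0$ gives the bound $O(\alpha(G))$, where $\alpha$ is the independence number.

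Since $L+2\sqrt{kL}\le 3L\sqrt{\max(k,1)}$, Theorem 1 contains the main result of [1] at full strength: its main lemma, which is row (a), and every phase-framework entry of its Table 1.

### What is simpler

The proof in [1] shows, class by class, how to rewrite an arbitrary alternating path until it is short. It must track whether each new edge is matched and, for modules, check that later rewritings do not undo earlier ones. We instead pass once to an inclusion-minimal augmenting path. All its chords are unmatched, and it avoids two chord patterns. Rows (c)–(e) follow from these patterns without further reference to the matching.

- For independence number, [1] uses a block construction, two rounds of pigeonhole and a length computation. We exhibit two independent sets. The resulting bound is linear, so the separate proofs in [1] for $s$-plexes and for $O(\alpha(G))$ are no longer needed.
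- For modular decompositions, [1] uses two auxiliary lemmas, each with two rewriting procedures, followed by an induction. We use one short induction and no auxiliary lemma.
- Neighborhood diversity takes one sentence, with no case distinction.

Section 2 is the entire proof and relies on no outside result. Section 3 is not needed for it. There we recover the remaining results of [1], improve $O(\alpha(G))$ to $O(\sqrt{\alpha(G)})$, and prove tightness.

**Credit.** Shortcut (A) below is standard and was applied to modules in [5] and [1]. The pattern it forces is the complement of a semi-ladder [9]. Shortcut (B) is the simplest form of the two-chord detour used in [1]. The final count is that of [2] as adapted in [1], with a better balance of its two terms. The new part is the direct argument in Lemma 2.

## 2. The proof

The *size* of an alternating path is its number of unmatched edges.

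### 2.1 Two classical facts

These facts are from [2] and are quoted without proof in [1]. We include the usual proofs for completeness.

**(F1)** *If $M,N$ are matchings, then $M\triangle N$ contains at least $|N|-|M|$ disjoint $M$-augmenting paths.*

The components of $M\triangle N$ are alternating paths and cycles. Only the $M$-augmenting paths have more edges in $N$ than in $M$, and each has exactly one more.

**(F2)** *After $t$ phases, every augmenting path has size greater than $t$.*

It suffices to show that each phase increases the shortest length. Let a phase augment $M$ along $p$ paths of length $\lambda$ with total edge set $U$. Let $Q$ be an augmenting path for $M'=M\triangle U$, viewed as an edge set. Applying (F1) to $M$ and $M'\triangle Q$ gives
$$(p+1)\lambda\le|U\triangle Q|=p\lambda+|Q|-2|U\cap Q|.$$
If $|Q|\le\lambda$, then $U\cap Q=\emptyset$. Every vertex of the $p$ paths has its $M'$-edge in $U$, so $Q$ avoids these vertices. Then $Q$ could have been added to the family, contradicting maximality.

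### 2.2 Minimal augmenting paths

Call an augmenting path *minimal* if no augmenting path uses a proper subset of its vertices. Write a minimal augmenting path as
$$P=a_1b_1a_2b_2\dots a_rb_r,$$
so that its matched edges are the edges $b_{j-1}a_j$. Each vertex of $P$ is exposed or matched along $P$, so every chord is unmatched. This has two consequences.

**(A)** *If $i<j$, then $a_ib_j$ is not an edge.* Otherwise $a_1\dots a_i\,b_j\dots b_r$ is an augmenting path that omits $b_i$.

**(B)** *If $i<j<h$, then $a_ia_j$ and $b_{j-1}b_h$ are not both edges.* Otherwise $a_1\dots a_i\,a_j\,b_{j-1}\,b_h\dots b_r$ is an augmenting path that omits $a_h$.

A *run* is a subpath $a_ib_i\dots a_jb_j$ of $P$ with $i\le j$. Its size is $j-i+1$.

**Lemma 2.** *An induced subgraph $H$ of $G$ that satisfies a row of the table contains no run of size $L$.*

*Proof.* Suppose it does. Since (A) and (B) are unaffected by shifting indices, we may write the run as $a_1b_1\dots a_Lb_L$ and consider only these indices.

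(a) The run has more than $\ell$ edges. Splicing its replacement in $H$ into $P$ contradicts minimality.

(b) The run has $2^d$ vertices. Deleting a vertex cuts a path into at most two pieces, so by induction on $d$ every path in $H$ has at most $2^d-1$ vertices.

(c) For $i<j$, the vertex $b_j$ is adjacent to $a_j$ but, by (A), not to $a_i$, so no two of $a_1,\dots,a_{s+1}$ are twins.

(d) For each of the $2s+1$ even indices $j$, mark one vertex: $a_j$ if it has no neighbor $a_i$ with $i<j$, and $b_{j-1}$ otherwise. The marked $a$-vertices are independent by construction. By (B), a marked $b_{j-1}$ has no neighbor $b_h$ with $h>j$, so the marked $b$-vertices are independent too. One of these two sets has more than $s$ vertices.

(e) We show by induction on $d$ that a node $X$ of height at most $d$ contains no run of size $(w+1)^d$. A leaf contains no run. Suppose an inner node $X$ contains such a run, and cut it into $w+1$ consecutive runs of size $(w+1)^{d-1}$. By induction, none lies inside a child of $X$. So the $i$th has an edge $x_iy_i$ between different children, where $x_i$ denotes its $a$-vertex and $y_i$ its $b$-vertex.

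For $i<j$, the vertex $y_j$ is adjacent to the whole child containing $x_j$ but, by (A), not to $x_i$. Hence $x_1,\dots,x_{w+1}$ lie in distinct children, and $X$ is not prime. It is not parallel, because of the edge $x_1y_1$. It is not series, because $y_3$ (recall $w\ge2$) is adjacent to neither $x_1$ nor $x_2$ and shares a child with at most one of them. This is a contradiction. ∎

### 2.3 Proof of Theorem 1

Let $q=\lfloor\sqrt{k/L}\rfloor+1$. Suppose that after $qL$ phases the matching is $\delta$ edges short of maximum, with $\delta=0$ if the algorithm has already stopped.

By (F1) there are $\delta$ disjoint augmenting paths. Replace each by a minimal one on a subset of its vertices, so they remain disjoint. By (F2), each contains $q$ disjoint runs of size $L$. By Lemma 2, each of these runs meets $S$. Hence $\delta q\le k$.

Every further phase enlarges the matching, so the number of phases is at most
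$$qL+\delta\le qL+k/q\le L+2\sqrt{kL}.\qquad∎$$

## 3. Complements

### 3.1 Replaceability

The intermediate replaceability theorems of [1] also follow, with $O(s)$ in place of $O(s^2)$ for independence number $s$.

**Corollary 3.** *A graph $H$ satisfying one of (b)–(e) is $(2L+1)$-replaceable.*

*Proof.* Let $Q$ be a shortest replacement of a given $M$-alternating path. If $Q$ has at most one matched edge, it has at most three edges.

Otherwise let $R$ be the subpath formed by the edges strictly between the first and last matched edges of $Q$. For the matching $M\cap E(R)$, the path $R$ is augmenting and its ends are the only exposed vertices in $V(R)$. This matching agrees with $M$ on $H[V(R)]$. So an augmenting path on a proper subset of $V(R)$ could be spliced into $Q$ to shorten it. Thus $R$ is minimal, and has size less than $L$ by Lemma 2. Therefore $Q$ has at most $(2L-3)+4$ edges. ∎

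### 3.2 The tight bound for independence number

In terms of $\alpha=\alpha(G)$, the worst-case number of phases is placed between $\Omega(\sqrt\alpha)$ and $O(\alpha)$ in [1]. The marking in case (d) closes this gap.

**Theorem 4.** *Every phase algorithm stops after at most $6\sqrt\alpha+4$ phases.*

*Proof.* Let $q=\lceil\sqrt\alpha\rceil$. After $4q$ phases, take $\delta$ disjoint minimal augmenting paths as in Section 2.3. On each, mark $q$ vertices as in case (d), using the even indices $j\le2q$.

A marked vertex is reached from the start of its own path by $a_1\dots a_j$, or by $a_1\dots a_i\,a_j\,b_{j-1}$ for some $i<j$. Either route is alternating, ends with a matched edge, and has size less than $2q$. An edge between marked vertices of different paths would therefore complete an augmenting path of size less than $4q$, contrary to (F2).

So the marked $a$-vertices of all the paths together are independent, and so are the marked $b$-vertices. Hence $\delta q\le2\alpha$, and there are at most $4q+2\alpha/q\le6\sqrt\alpha+4$ phases. ∎

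### 3.3 Lower bounds

Parts (i)–(iii) below are the $\Omega(\sqrt n)$ lower bounds of [1], proved with streamlined versions of its examples. Part (iv) is new.

**Proposition 5.** *For every $t\ge2$, some execution takes at least $t$ phases on a graph with $\Theta(t^2)$ vertices of each of the following kinds:*

- *(i) a path;*
- *(ii) a graph with no induced four-vertex path or cycle (a trivially perfect graph, hence a cograph);*
- *(iii) a bipartite chain graph, that is, a bipartite graph with nested neighborhoods on each side;*
- *(iv) a tree in which deleting one vertex leaves components with at most $2t$ vertices.*

*Proof.* The first phase may produce any maximal matching. Take disjoint paths $P_2,\dots,P_t$, where $P_i$ is a copy of $a_1b_1\dots a_ib_i$ with the edges $b_{j-1}a_j$ matched. In each construction below no two exposed vertices are adjacent, so the matching is maximal. For (i)–(iii), we check that phase $i$ may augment along $P_i$ alone, for $i=2,\dots,t$.

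(i) For $i<t$, join the last vertex of $P_i$ to the first vertex of $P_{i+1}$ by a new augmenting path of size $t+1$. In a path graph, augmenting paths join consecutive exposed vertices. So $P_i$ is the unique shortest one in phase $i$.

(ii) Within each $P_i$, join every $b_j$ to all later vertices. In the order $a_i,b_i,a_{i-1},b_{i-1},\dots$, the component is built by adding isolated and dominating vertices. Hence it has no induced four-vertex path or cycle. Since $N(a_j)=\{b_1,\dots,b_j\}$, an alternating path from $a_1$ must follow $P_i$. So $P_i$ is the only augmenting path in its component.

(iii) In $P_i$, give $a_j$ and $b_j$ height $j$ if $j<i$, and height $t$ if $j=i$. Across all the paths, make every $a$-vertex adjacent to exactly the $b$-vertices of at most its height. This is a chain graph containing all the $P_i$.

In phase $i$, follow an augmenting path from its $a$-end, at height $1$, to its $b$-end, at height $t$. Its unmatched edges never climb. It first reaches height $t$ through the last matched edge of some $P_j$ with $j\ge i$, which starts at height $j-1$. Before that, each matched edge climbs by at most one. So the path has size at least $j$. Thus $P_i$ is a shortest augmenting path and meets every other shortest one.

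(iv) Add an unmatched edge $P_1$ on two new vertices. Add a vertex $z$ adjacent to the first vertex $u_i$ of each $P_i$, and match $zu_1$.

Suppose that before phase $i\ge2$, the vertex $z$ is matched to $u_{i-1}$, the paths $P_1,\dots,P_{i-2}$ are perfectly matched, and the matching inside the other paths is unchanged. The augmenting paths are then $P_j$, of size $j$, and $u_jzP_{i-1}$, of size $i$, for $j\ge i$. The path $u_izP_{i-1}$ meets all the shortest ones, so phase $i$ may augment along it alone. This produces the same situation for $i+1$. ∎

**Tightness.** For $k,s\ge1$, the worst-case number of phases is $\Theta(s+\sqrt{sk})$ in rows (c) and (d), and in row (a) with $\ell=s$. Indeed, a component with at most $s$ vertices satisfies all three conditions. Example (iv) gives $\Omega(s)$ phases. Example (i) on $\Theta(sk)$, but at most $sk$, vertices gives $\Omega(\sqrt{sk})$ phases, with $S$ consisting of every $s$th vertex. Example (i) also shows that Theorem 4 is tight up to a constant factor.
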